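\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ol}{\overline}
\newcommand{\ves}{\varepsilon}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\begin{center}{\large\bf A Short Derivation of the Full Conformal Oscillator\\[2mm]
Representations and Their Combinatorial Identities}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By iterating a functor of Xu and Zhao, Zhou and Xu (2022) realized the
irreducible highest-weight modules of $\mathfrak{o}(2n+3)$ and
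$\mathfrak{o}(2n+2)$ on polynomials. They computed the operators of all root
vectors, gave spanning sets of the finite-dimensional modules, and deduced
alternating-sum identities for the dimensions. We give short proofs of these
results for all ranks and all weights concerned. One conjugation yields all
the operators, because the determinants occurring in them are the entries of
projection matrices. The spanning sets then follow from the Leibniz rule, and
the dimension identities from the expansion of a Vandermonde determinant along
one column. In the even case we correct the half-spin spanning sets and one
identity.

\vspace{0.3cm}
\noindent{\it Keywords}: orthogonal Lie algebra; conformal oscillator
representation; irreducible module; minors; combinatorial identities.
\end{abstract}

\section{Introduction}

A highest weight determines an irreducible module, but does not tell us how to
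compute in it. For orthogonal Lie algebras, Gelfand and Tsetlin \cite{GT} gave
bases and matrix elements of generators. Zhelobenko \cite{Zh} worked with
polynomial functions on a unitriangular group, in which minors play the leading
role; see Artamonov \cite{A} for a recent account. The same functions carry the
contragredient Verma modules (cf.\ \cite{F}). Morozov, Reva, Tselousov and
Zenkevich \cite{MRTZ} obtained differential operators for the simple root
vectors of the classical algebras by reduction from rectangular matrices.

Zhou and Xu \cite{ZX} took an inductive route, which we now recall. Let
$m=2n+1$ with $n\geqslant0$ (the {\it odd case}) or $m=2n$ with $n\geqslant1$
(the {\it even case}). Let $I_r=\{-r,\dots,r\}$, with $0$ removed in the even
case, and put $I=I_{n+1}$. Rows and columns of matrices are indexed by $I$. Set
\[
A_{i,j}=E_{i,j}-E_{-j,-i},\qquad \G_r=\Span\{A_{i,j}\mid i,j\in I_r\},\qquad
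\G=\G_{n+1}=\mathfrak{o}(m+2).
\]
Take variables $x_{r,s}$ with $0\leqslant r\leqslant n$ and $s\in I_r$, and write
\[
\partial_{r,s}=\partial/\partial x_{r,s},\qquad
D_r=\sum_{s\in I_r}x_{r,s}\partial_{r,s},\qquad
\eta_r=\frac12\sum_{s\in I_r}x_{r,s}x_{r,-s}.
\]
Given a $\G_r$-module $M$ and $\mu_{r+1}\in\mathbb C$, the functor of Xu and
Zhao \cite{XZ} makes $\mathbb C[x_{r,s}\mid s\in I_r]\otimes M$ a
$\G_{r+1}$-module by the following rules, where $i,j\in I_r$:
\begin{align}
A_{i,j}&\mapsto x_{r,i}\partial_{r,j}-x_{r,-j}\partial_{r,-i}+A_{i,j}|_M,
\label{r1}\\
A_{r+1,i}&\mapsto\partial_{r,i},\qquad A_{r+1,r+1}\mapsto\mu_{r+1}-D_r,
\label{r2}\\
A_{i,r+1}&\mapsto x_{r,i}(\mu_{r+1}-D_r)+\eta_r\partial_{r,-i}
-\sum_{s\in I_r}x_{r,s}A_{i,s}|_M.\label{r3}
\end{align}
Begin with $M=\mathbb C$, taking $r=0$ in the odd case, and $r=1$,
$A_{1,1}|_M=\mu_1$ in the even case. The first step gives the usual polynomial
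representation of $\mathfrak{o}(3)$ or $\mathfrak{o}(4)$. Continuing up to
$r=n$, one obtains the {\it full conformal oscillator representation}
$\pi_\lambda$ of $\G$, where $\lambda=\sum_{i=1}^{n+1}\mu_i\ves_i$ and
$\ves_i(A_{j,j})=\delta_{i,j}$ for $i,j>0$. It acts on the polynomial algebra
$\A$ in all the variables, whose number is $(n+1)^2$ in the odd case and
$n(n+1)$ in the even case.

The main result of \cite{ZX} has three parts.
\begin{enumerate}
\item[(a)] Closed formulas for all $\pi_\lambda(A_{i,j})$, for arbitrary complex
$\lambda$ (Theorems 2.3 and 3.1 there; Theorems \ref{odd} and \ref{even} here).
\item[(b)] An explicit spanning set of the irreducible module
$V(\lambda)=U(\G)(1)$ and of its homogeneous subspaces, for dominant integral
$\lambda$ (Theorems 2.8 and 3.2 there; Theorems \ref{spanodd} and
\ref{spaneven} here).
\item[(c)] Expressions for $\dim V(\lambda)$ as alternating sums of dimensions
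of $\mathfrak{o}(m)$-modules, and binomial identities attached to the Steinberg
modules (Section 4 in both papers).
\end{enumerate}
In \cite{ZX}, part (a) is proved by following each coefficient through an
induction on the rank. Part (b) rests on a case-by-case differentiation of
determinants. Part (c) uses a classification of singular vectors, the branching
rules and inclusion-exclusion.

The closest later work is Zhou's paper \cite{Z} on $E_6$. Its Section 2.2 gives,
for $\mathfrak{o}(10)$, a matrix formula equivalent to (\ref{master}) below. It
verifies the commutation relations by calculation, and refers to the earlier
construction for the agreement with $\pi_\lambda$. That paper also contains the
$E_6$ version of our Lemma \ref{product}, which is a form of the classical
Cartan product. Thus the use of functions on a unitriangular group, of a matrix
formula, and of products of minors is not new.

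Our simplification comes from three observations. First, two properties that
can be read off (\ref{r1})--(\ref{r3}) determine $\pi_\lambda$: the action of
the positive root vectors, and the values of the other operators at the origin.
So no coefficient has to be followed through the induction, and no commutator
has to be checked. Second, the determinants of \cite{ZX} are the entries of
conjugates of coordinate projections. Third, the dimension identities in (c)
are cofactor expansions of a single determinant. The singular vectors and the
graded dimensions, which lead to (c) in \cite{ZX}, are not needed and are not
treated here. Two statements of \cite{ZX} in the even case are false as
printed. We prove them in corrected form, and give counterexamples to the
printed forms in Remarks \ref{fix1} and \ref{fix2}.

Section 2 proves (a) and (b) in the odd case, by arguments most of which do not
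depend on the parity. Section 3 adds what is special to the even case.
Section 4 proves (c), independently of the other two.

We write $\ol{i,j}=\{k\in\mathbb Z\mid i\leqslant k\leqslant j\}$ and
$\mathbb N=\{0,1,2,\dots\}$. Apart from the functor that defines $\pi_\lambda$,
we use the following facts of representation theory (cf.\ \cite{H}).
Finite-dimensional $\G$-modules are completely reducible. An irreducible module
with dominant integral highest weight is finite-dimensional, with dimension
given by Weyl's formula. In particular, the spin module of $\mathfrak{o}(2n+3)$
has dimension $2^{n+1}$ and the half-spin modules of $\mathfrak{o}(2n+2)$ have
dimension $2^n$. Finally, by $\mathfrak{sl}(2)$-theory:
\begin{enumerate}
\item[$(*)$] in a finite-dimensional module, a root vector of root $-\alpha$ is
injective on the weight space of weight $\nu$ whenever $(\nu,\alpha)>0$.
\end{enumerate}

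\section{Realization for Odd Orthogonal Lie Algebras}

In this section we find the operators, and then the finite-dimensional modules.
Everything up to and including Lemma \ref{minors} is stated and proved for both
parities.

We first recall the polynomials of \cite{ZX}. For $r\in\ol{0,n}$, complete the
variables $x_{r,s}$, $s\in I_r$, to a row vector $x_r=(x_{r,s})_{s\in I}$ by
putting $x_{r,r+1}=1$, $x_{r,s}=0$ for $s>r+1$, and recursively
\begin{equation}\label{rec}
x_{r,-r-1}=-\eta_r,\qquad
x_{r,-j}=-\sum_{s\in I_{j-1}}x_{r,s}x_{j-1,-s}\quad(j\in\ol{r+2,n+1}).
\end{equation}
For $0\leqslant t\leqslant s\leqslant n$ and $\Theta\in I^{s-t+1}$, let
$F_{s,t}(\Theta)$ be the minor of the rows $x_t,\dots,x_s$ in the ordered
columns $\Theta$. Set
\[
f_{s,t}(i)=F_{s,t}(t+1,\dots,s,i)\qquad(i\in I).
\]
Thus $f_{t,t}(i)=x_{t,i}$. We put $f_{s,t}(i)=0$ if $s<t$.

Let $e_a$ $(a\in I)$ be the standard row vectors, and let
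$(v,w)=\sum_av_aw_{-a}$. Let $N$ be the group of isometries $u$ of this form
such that $e_au\in e_a+\Span\{e_b\mid b<a\}$ for all $a$. We have
$\G=\mathfrak n\oplus\mathfrak b$ and $N=\exp\mathfrak n$, where
\[
\mathfrak n=\Span\{A_{j,i}\mid |i|<j\},\qquad
\mathfrak b=\Span\{A_{j,j}\mid j>0\}+\Span\{A_{i,j}\mid |i|<j\}.
\]
The $\mathfrak n$-component $Y_+$ of $Y\in\G$ is obtained by keeping the entries
$Y_{a,b}$ with $b<a$. Write $\lambda(Y)=\sum_{a>0}\mu_aY_{a,a}$. We evaluate
$f\in\A$ at $u\in N$ by substituting $u_{r+1,s}$ for each variable $x_{r,s}$.
The identity matrix $\one$ corresponds to the origin.

\begin{lemma}\label{rows}
We have $x_r(u)=e_{r+1}u$ for $u\in N$ and $r\in\ol{0,n}$. A polynomial in $\A$
is determined by its values on $N$.
\end{lemma}

\begin{proof}
The row $e_{r+1}u$ is orthogonal to $e_ju$ for $j\in\ol{r+1,n+1}$. These
relations are exactly (\ref{rec}), which proves the first assertion.

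Given numbers $c_{r,s}$, put $Z_r=\sum_{s\in I_r}c_{r,s}A_{r+1,s}$ and
$u=\exp Z_0\cdots\exp Z_n$. Apply the factors to $e_{r+1}$ in turn. Those before
$\exp Z_r$ fix it. The factor $\exp Z_r$ puts $c_{r,s}$ in position $s\in I_r$.
Each later factor $\exp Z_t$ changes only position $-t-1$. So the variables take
arbitrary values on $N$.
\end{proof}

For $r\in\ol{0,n}$, define the matrices
\[
Q_r=\sum_{a>r}E_{a,a},\qquad P_r=\big(f_{j-1,r}(s)\big)_{j,s\in I}.
\]

\begin{lemma}\label{proj}
We have $P_r(u)=u^{-1}Q_ru$ for $u\in N$.
\end{lemma}

\begin{proof}
Acting on row vectors, $u^{-1}Q_ru$ fixes $x_r(u),\dots,x_n(u)$ and kills $e_b$
for $b\leqslant r$. In particular, the rows $j\leqslant r$ of both sides vanish.
For $j>r$, let $\phi$ be the row $j$ of $P_r(u)$. Expansion of $f_{j-1,r}(s)$
along its last column shows that $\phi$ is a linear combination of
$x_r(u),\dots,x_{j-1}(u)$. Moreover,
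\begin{equation}\label{pivot}
f_{j-1,r}(s)=\delta_{j,s}\qquad(s>r),
\end{equation}
since the determinant has a repeated column if $s<j$, is unitriangular if $s=j$,
and has a zero column if $s>j$. Hence $\phi=\phi\,u^{-1}Q_ru=e_ju^{-1}Q_ru$.
\end{proof}

Put $\mu_0=0$, $k_r=\mu_{r+1}-\mu_r$ and $\D_X=\pi_0(X)$. We abbreviate
$\D_{A_{i,j}}$ to $\D_{i,j}$. Operators act on vectors of polynomials entrywise.

\begin{theorem}\label{odd}
For every $X\in\G$, the operator $\D_X$ is a derivation of $\A$. For every
$\lambda$,
\begin{equation}\label{master}
\pi_\lambda(X)=\D_X+\sum_{r=0}^nk_r\tr(XP_r),\qquad \D_X(x_r)=x_rX(\one-P_r).
\end{equation}
Explicitly, for all $i,j\in I$,
\begin{equation}\label{explicit}
\pi_\lambda(A_{i,j})=\sum_{r=|j|}^nx_{r,i}\partial_{r,j}
-\sum_{r=|i|}^nx_{r,-j}\partial_{r,-i}-\Gamma_{i,j}+\Gamma_{-j,-i},
\end{equation}
where $\Gamma_{i,j}=0$ for $j\leqslant0$, and otherwise
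\[
\Gamma_{i,j}=\sum_{r=0}^{j-1}\Big[x_{r,i}\sum_{s\in I_r}f_{j-1,r}(s)\partial_{r,s}
-k_rf_{j-1,r}(i)\Big].
\]
\end{theorem}

\begin{proof}
By (\ref{r1}) and (\ref{r2}),
\begin{equation}\label{positive}
\pi_\lambda(A_{j,i})=\partial_{j-1,i}
+\sum_{r=j}^n(x_{r,j}\partial_{r,i}-x_{r,-i}\partial_{r,-j})\qquad(|i|<j).
\end{equation}
This derivation sends each variable $x_{r,s}$ to $(x_rA_{j,i})_s$. By Lemma
\ref{rows} and the chain rule,
\begin{equation}\label{first}
(\pi_\lambda(Z)f)(v)=\frac{d}{d\tau}\Big|_{\tau=0}f(v\exp\tau Z)
\qquad(Z\in\mathfrak n,\ v\in N).
\end{equation}
In the operators that (\ref{r1})--(\ref{r3}) assign to the spanning elements of
$\mathfrak b$, every term has a variable as a left factor, except for the
constant $\mu_j$ in $\pi_\lambda(A_{j,j})$. Therefore
\begin{equation}\label{second}
(\pi_\lambda(B)f)(\one)=\lambda(B)f(\one)\qquad(B\in\mathfrak b).
\end{equation}

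Fix $u=\exp Z\in N$ and $f\in\A$, and put $Y=uXu^{-1}$. Since $\exp\tau Z$ is
polynomial in $\tau$, (\ref{first}) and Taylor's formula show that
$\pi_\lambda(Z)$ is locally nilpotent and that $R=\exp\pi_\lambda(Z)$ is the
translation $(Rf)(v)=f(vu)$. As in any representation, we have
$R\,\pi_\lambda(X)=\pi_\lambda(Y)R$. Apply this to $f$ and evaluate at $\one$.
Using (\ref{first}) for $Y_+$ and (\ref{second}) for $Y-Y_+$, we get
\begin{equation}\label{conj}
(\pi_\lambda(X)f)(u)=\frac{d}{d\tau}\Big|_{\tau=0}f\big((\exp\tau Y_+)u\big)
+\lambda(Y)f(u).
\end{equation}
The first term is $(\D_Xf)(u)$, so $\D_X$ is a derivation. At the point $u$,
Lemmas \ref{rows} and \ref{proj} give
\begin{gather}
\D_X(x_r)=e_{r+1}Y_+u=e_{r+1}Y(\one-Q_r)u=x_rX(\one-P_r),\label{Dx}\\
\lambda(Y)=\sum_rk_r\tr(YQ_r)=\sum_rk_r\tr(XP_r).\nonumber
\end{gather}
This proves (\ref{master}). Finally,
\[
\big(x_rE_{i,j}(\one-P_r)\big)_s=x_{r,i}\big(\delta_{j,s}-f_{j-1,r}(s)\big),
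\qquad \tr(E_{i,j}P_r)=f_{j-1,r}(i).
\]
Subtracting the same expressions for $E_{-j,-i}$ yields (\ref{explicit}).
\end{proof}

In the odd case, (\ref{explicit}) is the whole list of formulas in
\cite[Theorem 2.3]{ZX}. For $A_{0,j}$ and $A_{-i,j}$ with $0<i<j$, the two agree
term by term. For $A_{i,j}$ with $0<i<j$, the summands of $\Gamma_{i,j}$ with
$r<i$ reduce by (\ref{pivot}) to $\sum_sf_{j-1,i-1}(s)\partial_{i-1,s}$, which
is written separately there. For $A_{j,j}$ we have
$\Gamma_{j,j}=D_{j-1}-\mu_j$. The remaining formulas are (\ref{positive}).

We turn to $V(\lambda)=\pi_\lambda(U(\G))(1)$. For subsets $S,S'$ of $\A$, write
$SS'=\{fg\mid f\in S,\ g\in S'\}$. Powers are defined accordingly, with
$S^0=\{1\}$.

\begin{lemma}\label{product}
{\rm(i)} For every $\lambda$, the module $V(\lambda)$ is irreducible with
highest weight $\lambda$. Any nonzero finite-dimensional submodule of
$(\A,\pi_\lambda)$ equals $V(\lambda)$.

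{\rm(ii)} If $\lambda$ and $\nu$ are dominant integral, then
$V(\lambda+\nu)=\Span V(\lambda)V(\nu)$.
\end{lemma}

\begin{proof}
Let $f$ be nonconstant, and choose a variable $x_{r,s}$ occurring in $f$ with
$r$ maximal. By (\ref{positive}), $\pi_\lambda(A_{r+1,s})f=\partial_{r,s}f$,
which is nonzero and of lower degree. So every nonzero submodule contains $1$.
This vector has weight $\lambda$ and is killed by $\mathfrak n$. Together with
complete reducibility, this proves (i). By (\ref{master}),
\[
\pi_{\lambda+\nu}(X)(fg)=(\pi_\lambda(X)f)\,g+f\,(\pi_\nu(X)g).
\]
Hence $\Span V(\lambda)V(\nu)$ is a nonzero finite-dimensional submodule for
$\pi_{\lambda+\nu}$, and (i) applies.
\end{proof}

For $t\in\ol{0,n}$, let $\omega_t=\ves_{t+1}+\cdots+\ves_{n+1}$ and
\[
\T_t=\{1\}\cup\{F_{s,t}(\theta_1,\dots,\theta_{s-t+1})\mid s\in\ol{t,n},\
\theta_a\in I,\ \theta_1<\cdots<\theta_{s-t+1}\leqslant s\}.
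\]

\begin{lemma}\label{minors}
The set $\T_t$ spans $V(\omega_t)$, and each of its elements lies in a weight
space.
\end{lemma}

\begin{proof}
The elements of $\T_t$ are exactly the coordinates of
$w=x_t\wedge\cdots\wedge x_n$. Indeed, the columns $\ol{t+1,n+1}$ give the minor
$1$. Any other set of $n-t+1$ columns has the form $\Theta\cup\ol{s+2,n+1}$ with
$s\in\ol{t,n}$ and $\max\Theta\leqslant s$, where $s+1$ is the largest omitted
index. Its minor is block triangular and equals $F_{s,t}(\Theta)$.

At $u\in N$, with $Y=uXu^{-1}$, equation (\ref{Dx}) reads
$\D_X(x_r)=x_rX-\sum_{a>r}Y_{r+1,a}x_{a-1}$. When we differentiate $w$, the
terms with $a>r+1$ repeat a factor and vanish. Those with $a=r+1$ add up to
$-\omega_t(Y)w$, which cancels the last term of (\ref{conj}). Thus
\[
\pi_{\omega_t}(X)w=\sum_{r=t}^nx_t\wedge\cdots\wedge x_rX\wedge\cdots\wedge x_n.
\]
The right side is the image of $w$ under a constant matrix, which is diagonal if
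$X$ is. So the coordinates of $w$ lie in weight spaces and span a submodule. Now
use Lemma \ref{product}(i).
\end{proof}

For the rest of this section let $\G=\mathfrak{o}(2n+3)$. Put
$\sigma_0=\frac12\omega_0$ and
\[
\mathcal U_0=\{\pi_{\sigma_0}(A_{0,j_l}\cdots A_{0,j_1})(1)\mid
l\geqslant0,\ 1\leqslant j_1<\cdots<j_l\leqslant n+1\}.
\]
Since $\pi_{\sigma_0}(A_{0,j})=\D_{0,j}+\frac12f_{j-1,0}(0)$, this is the set
called $\T_0$ in \cite{ZX}. Our $\T_0$ is called $\T_0^\star$ there.

\begin{lemma}\label{spin}
The set $\mathcal U_0$ is a basis of $V(\sigma_0)$ consisting of weight vectors.
\end{lemma}

\begin{proof}
Each factor $A_{0,j}$ has root $-\ves_j$ and is applied to a vector whose weight
has $\ves_j$-coordinate $\frac12$. By $(*)$, all the resulting vectors are
nonzero. Their weights $\sigma_0-\ves_{j_1}-\cdots-\ves_{j_l}$ are distinct, and
their number is $2^{n+1}=\dim V(\sigma_0)$.
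\end{proof}

For $S\subset\A$, let $S_k=\{f\in S\mid D_nf=kf\}$.

\begin{theorem}\label{spanodd}
Let $\lambda$ be a dominant integral weight of $\mathfrak{o}(2n+3)$, that is,
$2\mu_1,k_1,\dots,k_n\in\mathbb N$. Then
\[
\mathcal S(\lambda)=\mathcal U_0^{2\mu_1}\,\T_1^{k_1}\cdots\T_n^{k_n}
\]
spans $V(\lambda)$, and $\mathcal S(\lambda)_k$ spans $V(\lambda)_k$ for every
$k$.
\end{theorem}

\begin{proof}
We have $\lambda=2\mu_1\sigma_0+\sum_{t=1}^nk_t\omega_t$, so the first assertion
follows from Lemmas \ref{product}--\ref{spin}. By (\ref{r2}), a weight vector
for any $\pi_\nu$ is an eigenvector of the derivation $D_n$. Hence so is every
nonzero element of $\mathcal S(\lambda)$, which gives the second assertion.
\end{proof}

\section{Realization for Even Orthogonal Lie Algebras}

Let $\G=\mathfrak{o}(2n+2)$. Formula (\ref{explicit}) already gives all the
operators. However, the row $x_0$ now brings no variables of its own, since
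$I_0=\emptyset$, and the formulas of \cite{ZX} are written without it. We
eliminate it as follows.

\begin{lemma}\label{elim}
For $j\in\ol{2,n+1}$ and $s\in I$,
\[
f_{j-1,0}(s)=f_{j-1,1}(s)-f_{j-1,1}(1)x_{0,s},\qquad x_{0,-1}=0,\qquad
x_{0,-j}=-f_{j-1,1}(-1).
\]
\end{lemma}

\begin{proof}
The first equation is the expansion along the first row
$(1,0,\dots,0,x_{0,s})$, and the second holds because $\eta_0=0$. The vector
$(f_{j-1,1}(s))_s$ is a combination of $x_1,\dots,x_{j-1}$, so it is orthogonal
to $x_0$ by Lemma \ref{rows}. In view of (\ref{pivot}), this is the third
equation.
\end{proof}

\begin{theorem}\label{even}
For every $\lambda$ we have $\pi_\lambda(A_{i,j})=\D_{i,j}+g_{i,j}$, where
$\D_{i,j}$ is the right side of {\rm(\ref{explicit})} with all $k_r=0$. Here
$g_{j,i}=0$ for $|i|<j$, $g_{j,j}=\mu_j$ for $j>0$, and
\begin{align*}
g_{i,j}&=\sum_{r=i}^{j-1}k_rf_{j-1,r}(i)&&(1\leqslant i<j),\\
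g_{-1,j}&=2\mu_1f_{j-1,1}(-1)+\sum_{r=1}^{j-1}k_rf_{j-1,r}(-1)&&(2\leqslant j),\\
g_{-i,j}&=\sum_{r=2}^{j-1}k_rf_{j-1,r}(-i)-\sum_{r=2}^{i-1}k_rf_{i-1,r}(-j)\\
&\quad+\mu_2\big(f_{j-1,1}(-i)-f_{i-1,1}(-j)\big)\\
&\quad+\mu_1\big(f_{i-1,1}(-1)f_{j-1,1}(1)-f_{i-1,1}(1)f_{j-1,1}(-1)\big)
&&(2\leqslant i<j).
\end{align*}
The module $V(\lambda)$ is irreducible with highest weight $\lambda$.
\end{theorem}

\begin{proof}
By (\ref{explicit}),
$g_{i,j}=\sum_{r=0}^nk_r\big(f_{j-1,r}(i)-f_{-i-1,r}(-j)\big)$ for all
$i,j\in I$. If the first index is positive, apply (\ref{pivot}). If it is
negative, substitute Lemma \ref{elim} into the summand $r=0$, and use
$k_0=\mu_1$ and $k_0+k_1=\mu_2$. The last assertion is Lemma \ref{product}(i).
\end{proof}

Up to evident misprints in the indices, this is \cite[Theorem 3.1]{ZX}.

For $\epsilon=\pm1$, let $\sigma_\epsilon=\frac12(\omega_1-\epsilon\ves_1)$ and
\[
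\mathcal U_\epsilon=\{\pi_{\sigma_\epsilon}(A_{(-1)^{l-1}\epsilon,j_l}\cdots
A_{-\epsilon,j_2}A_{\epsilon,j_1})(1)\mid
l\geqslant0,\ 2\leqslant j_1<\cdots<j_l\leqslant n+1\}.
\]
The first indices alternate in sign. By Theorem \ref{even}, the factors act as
\[
\pi_{\sigma_\epsilon}(A_{\epsilon,j})=\D_{\epsilon,j}+f_{j-1,1}(\epsilon),\qquad
\pi_{\sigma_\epsilon}(A_{-\epsilon,j})=\D_{-\epsilon,j}.
\]

\begin{theorem}\label{spaneven}
Let $\lambda$ be a dominant integral weight of $\mathfrak{o}(2n+2)$, that is,
$\mu_2\pm\mu_1,k_2,\dots,k_n\in\mathbb N$. Then
\[
\mathcal S(\lambda)=\mathcal U_{-1}^{\mu_2+\mu_1}\,\mathcal U_1^{\mu_2-\mu_1}\,
\T_2^{k_2}\cdots\T_n^{k_n}
\]
spans $V(\lambda)$, and $\mathcal S(\lambda)_k$ spans $V(\lambda)_k$ for every
$k$.
\end{theorem}

\begin{proof}
In the definition of $\mathcal U_\epsilon$, each factor $A_{\pm1,j}$ has root
$\pm\ves_1-\ves_j$. By the alternation of signs, it is applied to a vector whose
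weight has $\ves_1$-coordinate $\mp\frac12$ and $\ves_j$-coordinate $\frac12$.
So by $(*)$, $\mathcal U_\epsilon$ consists of $2^n$ nonzero vectors of distinct
weights, and is a basis of $V(\sigma_\epsilon)$. Since
\[
\lambda=(\mu_2+\mu_1)\sigma_{-1}+(\mu_2-\mu_1)\sigma_1+\sum_{t=2}^nk_t\omega_t,
\]
Lemmas \ref{product} and \ref{minors} give the first assertion. The second
follows as in Theorem \ref{spanodd}.
\end{proof}

\begin{remark}\label{fix1}
The sets $\T_{\pm1}$ printed in \cite[Section 3]{ZX} use $A_{\epsilon,j}$ in
every factor, without alternation. Two such factors already annihilate $1$,
since the resulting weight would have $\ves_1$-coordinate $3\epsilon/2$. Each of
those sets therefore spans only $n+1$ dimensions. So \cite[Theorem 3.2]{ZX}
fails as printed for $\lambda=\sigma_{\pm1}$ and $n\geqslant2$. The alternation
is the only change that we have made in its statement.
\end{remark}

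\section{Vandermonde Determinants and Combinatorial Identities}

In this section we prove two identities involving an auxiliary polynomial, and
then specialize it. Write $d_k(\nu)$ for the dimension of the irreducible
$\mathfrak{o}(k)$-module of highest weight $\nu$, with $d_1=d_2=1$. Let
$\lambda$ be a dominant integral weight of $\mathfrak{o}(m+2)$, and let
$\kappa=m-2n\in\{0,1\}$. For $s\in\ol{0,n}$, put
\[
\rho_s=s+\frac\kappa2,\qquad \ell_s=\mu_{s+1}+\rho_s,\qquad
\lambda^{(s)}=\sum_{i=1}^s\mu_i\ves_i+\sum_{i=s+1}^n(\mu_{i+1}+1)\ves_i.
\]
Each $\lambda^{(s)}$ is a dominant integral weight of $\mathfrak{o}(m)$.

\begin{theorem}\label{ident}
Let $p(z)$ be a polynomial with leading term $2z^m/m!$ such that
$p(-z)=(-1)^mp(z)$. Then
\begin{equation}\label{dim}
d_{m+2}(\lambda)=\sum_{s=0}^n(-1)^{n-s}p(\ell_s)\,d_m(\lambda^{(s)}).
\end{equation}
If also $p(0)=0$, then for every $k\in\mathbb C$,
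\begin{equation}\label{stein}
\sum_{s=0}^n(-1)^{n-s}\binom m{n-s}p\big((k+1)\rho_s\big)=(k+1)^m.
\end{equation}
\end{theorem}

\begin{proof}
Consider the Vandermonde determinant
\[
\Delta(z_0,\dots,z_q)=\det\big(z_i^{\kappa+2j}\big)_{i,j=0}^q
=\prod_iz_i^\kappa\prod_{i<j}(z_j^2-z_i^2).
\]
With a hat marking an omitted entry, Weyl's dimension formula says
\[
d_{m+2}(\lambda)=\frac{\Delta(\ell_0,\dots,\ell_n)}{\Delta(\rho_0,\dots,\rho_n)},
\qquad
d_m(\lambda^{(s)})=\frac{\Delta(\ell_0,\dots,\widehat{\ell_s},\dots,\ell_n)}
{\Delta(\rho_0,\dots,\rho_{n-1})}.
\]
The quotient of the two denominators is
$\rho_n^\kappa\prod_{i=0}^{n-1}(n-i)(n+i+\kappa)=m!/2$. By column operations, we
may replace the last column $(\ell_s^m)_s$ of $\Delta(\ell_0,\dots,\ell_n)$ by
$(\frac{m!}2p(\ell_s))_s$. Expansion along this column gives (\ref{dim}).

The $m$th finite difference of the polynomial $p((k+1)z)$ is $m!$ times its
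coefficient of $z^m$. Thus
\[
\sum_{j=0}^m(-1)^j\binom mjp\big((k+1)(\tfrac m2-j)\big)=2(k+1)^m.
\]
The terms $j$ and $m-j$ are equal, and the middle term, if there is one,
vanishes. Halving the sum and writing $j=n-s$ gives (\ref{stein}).
\end{proof}

We regard a binomial coefficient as a polynomial in its upper argument, and take
\[
p_1(z)=2\binom{z+\frac{m-1}2}{m},\qquad
p_2(z)=\frac{2z}m\binom{z+\frac m2-1}{m-1}.
\]
Both have leading term $2z^m/m!$. Their roots are symmetric about $0$, so both
have the required parity.

\subsection{Odd Case}

For $m=2n+1$, equation (\ref{dim}) with $p_1$ and $p_2$ becomes
\begin{align}
d_{2n+3}(\lambda)
&=2\sum_{s=0}^n(-1)^{n-s}\binom{n+s+\frac12+\mu_{s+1}}{2n+1}
d_{2n+1}(\lambda^{(s)})\label{o1}\\
&=\sum_{s=0}^n(-1)^{n-s}\binom{n+s+\mu_{s+1}}{2n}
\frac{2s+2\mu_{s+1}+1}{2n+1}\,d_{2n+1}(\lambda^{(s)}).\label{o2}
\end{align}
For $k\in\mathbb N$, equation (\ref{stein}) gives the identities attached to the
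Steinberg modules:
\begin{gather}
2\sum_{s=0}^n(-1)^{n-s}\binom{n+(s+\frac12)(k+1)}{2n+1}\binom{2n+1}{n-s}
=(k+1)^{2n+1},\label{o3}\\
\sum_{s=0}^n(-1)^{n-s}\binom{n-\frac12+(s+\frac12)(k+1)}{2n}\binom{2n+1}{n-s}
\frac{2s+1}{2n+1}=(k+1)^{2n}.\label{o4}
\end{gather}
In \cite{ZX}, each of (\ref{o1})--(\ref{o4}) is stated for one parity of
$2\mu_{n+1}$ or of $k$. No such restriction is needed here.

\subsection{Even Case}

For $m=2n$, equation (\ref{dim}) with $p_1$ and $p_2$ becomes
\begin{align}
d_{2n+2}(\lambda)
&=2\sum_{s=0}^n(-1)^{n-s}\binom{n+s-\frac12+\mu_{s+1}}{2n}
d_{2n}(\lambda^{(s)})\label{e1}\\
&=\sum_{s=0}^n(-1)^{n-s}\binom{n+s-1+\mu_{s+1}}{2n-1}
\frac{s+\mu_{s+1}}n\,d_{2n}(\lambda^{(s)}).\label{e2}
\end{align}
For $k\in\mathbb N$, equation (\ref{stein}) with $p_2$ gives
\begin{equation}
\sum_{s=1}^n(-1)^{n-s}s\binom{n+s(k+1)-1}{2n-1}\binom{2n}{n-s}=n(k+1)^{2n-1}.
\end{equation}

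\begin{remark}\label{fix2}
The factor $2$ in (\ref{e1}) is missing in \cite{ZX}. It is necessary: for $n=1$
and $\mu_1=\mu_2=\frac12$, the sum equals $1$ and the dimension is $2$. Also, if
$\mu_1<0$, the upper argument in the term $s=0$ of (\ref{e1}) or (\ref{e2}) can
be negative. The binomial coefficient must then be read as a polynomial, as
above, and not as zero.
\end{remark}

\end{document}
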